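\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Ex}[Theorem]{Example}

\begin{document}

\title[Deciding the vanishing of local cohomology]{Deciding the vanishing of local cohomology modules of polynomial rings over the integers}
\author{Claude}
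\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a polynomial ring over $\ZZ$. We prove that deciding whether a local cohomology module of $R$ vanishes is Turing equivalent to computing the $p$-adic \'etale Betti numbers of projective schemes in characteristic $p$. As an application, we give a procedure that decides the vanishing for arbitrary ideals of $R$. Its answers are correct unconditionally, and it halts on every input if the Tate conjecture holds over finite fields.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, $R=\ZZ[x_1,\ldots,x_n]$ and $I=(f_1,\ldots,f_\ell)$ is an ideal of $R$. The local cohomology modules $H^i_I(R)$ are the cohomology modules of the complex
$$0\to R\to\bigoplus_a R_{f_a}\to\cdots\to R_{f_1\cdots f_\ell}\to 0.$$
Its terms are not finitely generated, so it does not provide a test for vanishing. We study two algorithmic problems:
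\begin{itemize}
\item[(V)] Given $n$, $f_1,\ldots,f_\ell$ and $i$, decide whether $H^i_I(R)=0$.
\item[(B)] Given a prime $p$, a projective $\FF_p$-scheme $X$ and $j$, compute the dimension of the \'etale cohomology group $H^j(X_{\overline\FF_p},\QQ_p)$.
\end{itemize}

The analogue of (V) over a field was solved by Lyubeznik in characteristic $p$ \cite[Remark 2.4]{Lyu97} and by Walther in characteristic zero \cite{Wal}. Over $\ZZ$, Bhatt, Blickle, Lyubeznik, Singh and Zhang confined the primes that are zero divisors on $H^i_I(R)$ to an explicit finite set \cite{BBLSZ}. Sufficient conditions for vanishing in mixed characteristic appear in \cite{Bat,Ma}. These results do not decide what happens at the remaining primes. Indeed, $H^i_I(R)$ can be a nonzero divisible torsion group while the $i$-th local cohomology vanishes over every field (Example \ref{ExLines}).

Concerning (B), the Betti numbers of a smooth projective variety can be read from its zeta function, and \'etale cohomology with finite coefficients is computable; see \cite{PTvL,MO} for coefficients prime to $p$. For singular varieties, factors of the zeta function may cancel, and finite coefficients do not distinguish $\ZZ_p$ from torsion of large order. As far as we know, no algorithm for (V) or (B) has been given. Our first result says that they are the same problem.

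\begin{Theorem}\label{ThmEquiv}
Problems {\rm(V)} and {\rm(B)} are Turing equivalent: each is solved by an algorithm that uses the other as an oracle.
\end{Theorem}

By the \emph{Tate conjecture} we mean the following statement \cite[Theorem 2.9]{Tat}: for every smooth projective variety over $\FF_p$, the group of cycles of codimension $r$ modulo numerical equivalence has rank equal to the order of the pole of the zeta function at $p^{-r}$.

\begin{Theorem}\label{ThmAlg}
There is an explicit procedure for {\rm(V)} such that
\begin{itemize}
\item every answer that it returns is correct,
\item it halts whenever $H^i_I(R)=0$ or $H^i_I(R)\otimes\QQ\neq0$, and
\item it halts on every input if the Tate conjecture holds.
\end{itemize}
In particular, the Tate conjecture implies that {\rm(V)} is decidable and that the cohomological dimension of an ideal of $R$ is computable.
\end{Theorem}

We stress that we do not prove that (V) is decidable unconditionally. By Theorem \ref{ThmEquiv}, which uses no conjecture, doing so amounts exactly to solving (B). A proof of the Tate conjecture has been announced in \cite{Sun}; we have not checked it and do not use it.

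Both theorems rest on a criterion in the tradition of those of Ogus \cite{Og73} and of Hartshorne and Speiser \cite{HS} over fields.

\begin{Theorem}\label{ThmCrit}
Suppose that $H^i_I(R)\otimes\QQ=0$, and let $j=n+1-i$. Then $H^i_I(R)=0$ if and only if, for every prime $p$ and every $h\in R\setminus pR$, the specialization map
$$H^j_c(U_{\overline\FF_p},\ZZ_p)\to H^j_c(U_{\overline\QQ_p},\QQ_p),\qquad U=\Spec\,(R/I)_h,$$
is injective.
\end{Theorem}

Section \ref{SecD} introduces an exact functor on torsion $D$-modules that detects nonvanishing. Section \ref{SecEt} computes this functor on local cohomology. In Section \ref{SecSp}, we study the specialization map and prove Theorem \ref{ThmCrit}. Theorem \ref{ThmEquiv} is proved in Section \ref{SecBetti}, and Theorem \ref{ThmAlg} in Section \ref{SecTate}.

\section{D-modules}\label{SecD}

Fix a prime $p$. We write $k=\overline\FF_p$, $W=W(k)$, $W_m=W/p^mW$ and $K=W[1/p]$, and we denote the Frobenius of $W$ by $\sigma$.

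Let $D$ be the ring of differential operators of $R$. It is generated over $R$ by the operators $\partial^{[\alpha]}=\partial^\alpha/\alpha!$, and $D/pD$ is the ring of differential operators of $R/pR$. The module $M=H^i_I(R)$ is a $D$-module, and the connecting map gives a $D$-linear surjection
\begin{equation}\label{EqConn}
H^{i-1}_I(R/pR)\to M[p]=\{y\in M: py=0\}.
\end{equation}
Its source is an $F$-finite $F$-module. Such modules over $R/pR$ are stable under localization at an element, and they have finite length both as $F$-modules and as $D$-modules \cite[Sections 2, 3 and 5]{Lyu97}. The technique of controlling $M$ through the finite length $D$-module $M[p]$ comes from \cite{Lyu00} and \cite[Section 3]{NB}. The next lemma is the argument of \cite[Theorem 3.1]{BBLSZ}.

\begin{Lemma}\label{LemKoszul}
We have $M=0$ if and only if $M\otimes\QQ=0$ and the map from Koszul cohomology $H^i(f_1,\ldots,f_\ell;R)\to M$ is zero. Hence there is a procedure that halts exactly when $M=0$.
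\end{Lemma}
\begin{proof}
The image of $H^{i-1}(f_1,\ldots,f_\ell;R/pR)$ generates $H^{i-1}_I(R/pR)$ over $D$ \cite[Corollary 4.4]{ABL}. By (\ref{EqConn}), $M[p]$ is generated over $D$ by classes coming from $H^i(f_1,\ldots,f_\ell;R)$. This holds for every $p$, which gives the first claim.

The condition $M\otimes\QQ=0$ is decidable \cite{Wal}. The other condition holds if and only if the map $H^i(f_1,\ldots,f_\ell;R)\to H^i(f_1^t,\ldots,f_\ell^t;R)$ is zero for some $t$. For each $t$, this is tested with Gr\"obner bases over $\ZZ$.
\end{proof}

Let $\pi_e:R\to R$ be the additive map that fixes $x^\alpha$ if all $\alpha_a\equiv-1\pmod{p^e}$ and kills the other monomials. The operator $x^\beta\partial^{[\beta]}$ multiplies $x^\alpha$ by $\binom\alpha\beta$. Hence Mahler's expansion of locally constant functions on $\ZZ_p^n$ shows that $\pi_e$ defines an idempotent of $D/p^mD$ for every $m$. These idempotents commute, and $\pi_{e+1}\pi_e=\pi_{e+1}$.

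\begin{Def}
If every element of a $D$-module $N$ is killed by a power of $p$, we set
$$\Phi(N)=N\Big/\bigcup_e\Ker\pi_e=\varinjlim\,(\pi_1N\xrightarrow{\pi_2}\pi_2N\xrightarrow{\pi_3}\cdots).$$
\end{Def}

The functor $\Phi$ is exact. It commutes with direct limits and with $-\otimes_\ZZ W$.

\begin{Lemma}\label{LemDetect}
Let $N\neq0$ be a $D$-module killed by $p$.
\begin{itemize}
\item[(a)] If $N$ has finite support, then $\Phi(N)\neq0$.
\item[(b)] If $N$ is a $D$-module subquotient of an $F$-finite $F$-module over $R/pR$, then $\Phi(N_h)\neq0$ for some $h\in R\setminus pR$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) Some nonzero element of $N\otimes k$ is killed by a maximal ideal $\mathfrak n$ of $R\otimes k$. It generates a copy of the simple $D\otimes k$-module $E=H^n_{\mathfrak n}(R\otimes k)$. The residue $E\to k$ kills $\partial^{[\alpha]}E$ for $\alpha\neq0$. Modulo $p$, with $q=p^e$, we have
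$$\pi_e=\prod_a x_a^{q-1}\partial_a^{[q-1]}\in 1+\sum_{\alpha\neq0}\partial^{[\alpha]}D,$$
as one sees by moving the derivatives to the left. Thus the residue factors through $\Phi(E)$, and $\Phi(N)\neq 0$ by exactness.

(b) We use induction on the dimension of the support, and we may assume that $N$ is simple. Then $N$ is a $D$-module subquotient of a simple $F$-finite $F$-module $\cN$. Frobenius pullback $F^*$ is an autoequivalence of the category of $D/pD$-modules \cite{ABL}. So the $D$-socle of $\cN$ is a nonzero $F$-submodule, and it equals $\cN$. Therefore $N\subset\cN$. Let $\mathfrak p$ be the unique associated prime of $\cN$. If $\mathfrak p$ is maximal, we apply (a).

Otherwise, write $\cN=\bigcup_e\cN_e$, where $\cN_0$ is a finitely generated root and $\cN_e=F^{e*}\cN_0$. The modules $\cN_{e+1}/\cN_e=F^{e*}(\cN_1/\cN_0)$ all have the same finite set $\Sigma$ of associated primes. Choose a maximal ideal $\mathfrak m\supset\mathfrak p$ not in $\Sigma$, and choose $s\in\mathfrak m$ outside $\mathfrak p$ and the members of $\Sigma$. Then $s$ is a nonzero divisor on each $\cN/\cN_e$, so
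$$\cN_e\cap\bigcap_r s^r\cN=\bigcap_r s^r\cN_e=0$$
by Krull's intersection theorem. In particular $sN\neq N$. Hence $N_s/N$ is a nonzero subquotient of $\cN_s$ with support of smaller dimension. By induction $\Phi((N_s/N)_{h})\neq0$ for some $h$, and then $\Phi(N_{sh})\neq0$.
\end{proof}

\section{\'Etale cohomology and local cohomology}\label{SecEt}

Let $X$ be a projective $\ZZ$-scheme and $Z$ a closed subscheme with ideal $\mathcal I_Z$. The relative \'etale cohomology $A=\RG(X_k,Z_k;\ZZ_p)$ is a perfect complex. It computes the cohomology of $(X\setminus Z)_k$ with compact supports. By proper base change, $A$ is the derived $p$-completion of $\RG(X_W,Z_W;\ZZ)$. The complex $\RG(X_W,\mathcal I_Z)$ is perfect over $W$, hence derived $p$-complete. So the map of \'etale sheaves $\ZZ\to\cO$ induces a natural map
$$u:A_W=A\otimes_{\ZZ_p}W\to\RG(X_W,\mathcal I_Z).$$
By Artin--Schreier theory, the analogous map over $k$ identifies $H^j(X_k,Z_k;\FF_p)\otimes k$ with the largest subspace of $H^j(X_k,\mathcal I_{Z_k})$ on which Frobenius is bijective. In particular, $\dim H^j(X_k,Z_k;\FF_p)$ is computable.

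Now fix $h\in R\setminus pR$. Let $B$ be an effective divisor on $\PP^n_\ZZ$ with complement $\Spec R_h$, and let $\cJ$ be an ideal sheaf on $\PP^n_\ZZ$ extending $I$. Set
$$X_t=V(\cJ^t),\qquad Z_t=X_t\cap tB,\qquad (X,Z)=(X_1,Z_1).$$
Let $\cG_t$ be the ideal of $Z_t$ in $X_t$, viewed as a sheaf on $P=\PP^n_W$. \'Etale cohomology ignores nilpotents, so we have compatible maps $u_t:A_W\to\RG(P,\cG_t)$.

By the Artin--Rees lemma, the surjections $\cO(-tB)\otimes\cO/\cJ^t\to\cG_t$ form an isomorphism of pro-objects. Combining this with Serre duality, we obtain, for every $W$-module $\Lambda$,
\begin{align*}
H^a(\Lambda):=H^a_I(R_h\otimes_\ZZ\Lambda)&=\varinjlim_t\Ext^a_P(\cG_t,\omega_P\otimes_W\Lambda)\\
&=\varinjlim_t\Ext^{a-n}_W(\RG(P,\cG_t),\Lambda).
\end{align*}
The maps $u_t$ therefore define a morphism of $\delta$-functors
$$v:H^a(\Lambda)\to\Ext^{a-n}_W(A_W,\Lambda).$$
The next result is a form of the compatibility of the Riemann--Hilbert correspondence of Emerton and Kisin with direct images \cite{EK}. We prove it because we need this particular map $v$.

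\begin{Prop}\label{PropPhi}
If $\Lambda=W_m$ or $\Lambda=K/W$, then $v$ induces an isomorphism $\Phi(H^a(\Lambda))\cong\Ext^{a-n}_W(A_W,\Lambda)$ for every $a$.
\end{Prop}
\begin{proof}
Put $j=n-a$, and let $\cG_{t,m}$ be the ideal of $Z_t\otimes W_m$ in $X_t\otimes W_m$. Serre duality over $W_m$ gives
$$T_m:=\varprojlim_tH^j(\cG_{t,m})=\Hom_W(H^a(W_m),W_m).$$
The transpose of $v$ is the natural map $H^j(X_k,Z_k;\ZZ/p^m)\otimes W\to T_m$.

We first show that $v$ factors through $\Phi$. Let $\varphi$ be the $\sigma$-linear lift of Frobenius to $P$ that raises the coordinates to the $p$-th power. It acts on $T_m$ and on every localization of $R\otimes W_m$. On such a localization, its trace on top forms is $r\,dx\mapsto\psi(r)\,dx$, where
$$\psi\Big(\sum_{\alpha\in\{0,\ldots,p-1\}^n}\varphi(r_\alpha)x^\alpha\Big)=r_{(p-1,\ldots,p-1)}.$$
Duality for the finite flat morphism $\varphi$ gives
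\begin{equation}\label{EqTrace}
\langle\varphi^*\tau,y\rangle=\sigma\langle\tau,\psi y\rangle\qquad(\tau\in T_m,\ y\in H^a(W_m)).
\end{equation}
On the \v Cech complex modulo $p^m$ we have $\pi_e=(x_1\cdots x_n)^{p^e-1}\varphi^e\psi^e$ and $\psi^e\pi_e=\psi^e$. Thus $\pi_e$ and $\psi^e$ have the same kernel on $H^a(W_m)$. Absolute Frobenius acts trivially on \'etale cohomology, so $\varphi^*$ acts on $H^j(X_k,Z_k;\ZZ/p^m)\otimes W$ as the bijection $1\otimes\sigma$. By (\ref{EqTrace}), $v$ kills every $\Ker\psi^e$, as required.

Now let $m=1$. By (\ref{EqTrace}), the dual of $\Phi(H^a(k))$ is contained in $T^\infty=\bigcap_e\varphi^{*e}T_1$. We claim that the projection $T^\infty\to H^j(\cG_{1,1})$ is injective. Choose $c$ such that $\varphi^{*c}$ kills the nilpotent part of the finite dimensional space $H^j(\cG_{1,1})$. Suppose that $\tau\in T^\infty$ has first component zero, and write $\tau=\varphi^{*(e+c)}\tau'$. Then $\varphi^{*c}\tau'$ also has first component zero. If $p^e\geq t$, the $p^e$-th power map of $\cG_{t,1}$ factors through $\cG_{1,1}$. So the $t$-th component of $\tau$ is zero for every $t$, proving the claim.

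The image of $T^\infty$ lies in the part of $H^j(\cG_{1,1})$ on which Frobenius is bijective, and $H^j(X_k,Z_k;\FF_p)\otimes k$ maps isomorphically onto that part. Hence this space maps isomorphically onto the dual of $\Phi(H^a(k))$. This settles $m=1$. Since $\Phi$ is exact, the five lemma gives the result for all $m$. A direct limit gives it for $K/W$.
\end{proof}

\begin{Prop}\label{PropDual}
Let $M=H^i_I(R)$ and $j=n+1-i$. If $M\otimes\QQ=0$, then
$$\Hom_W(\Phi(M_h\otimes W),K/W)\cong\{\xi\in H^j(A_W): u_t(\xi)\text{ is torsion for all }t\}.$$
\end{Prop}
\begin{proof}
We have an exact sequence $H^{i-1}(K)\to H^{i-1}(K/W)\to M_h\otimes W\to0$. So the left side consists of the maps $H^{i-1}(K/W)\to K/W$ that factor through $\Phi$ and kill the image of $H^{i-1}(K)$. By Proposition \ref{PropPhi}, those that factor through $\Phi$ correspond to the classes $\xi\in H^j(A_W)$. On $H^{i-1}(K)$, the map given by $\xi$ is the reduction modulo $W$ of the $K$-linear form
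$$(u_t(\xi))_t\in\varprojlim_t\,\big(H^j(P,\cG_t)\otimes K\big)=\Hom_K(H^{i-1}(K),K).$$
A $K$-linear form with values in $W$ is zero.
\end{proof}

\section{The specialization map}\label{SecSp}

Let $X$ be any projective $\ZZ$-scheme, not necessarily reduced or flat. We compare the kernels of
$$\spe:H^j(X_k,\QQ_p)\to H^j(X_{\overline\QQ_p},\QQ_p),\qquad u_K:H^j(X_k,\QQ_p)\otimes K\to H^j(X_K,\cO).$$
Semistable hypercovers were used for a related comparison in \cite{BER}.

\begin{Def}
A \emph{generic hypercover} of $X$ is a simplicial projective $X$-scheme $Y_\bullet$ such that every map $Y_a\to(\operatorname{cosk}_{a-1}Y_\bullet)_a$ is surjective over $\QQ$. For $a=0$, the target is $X$. We set
$$N(Y_\bullet)=\Ker\big(H^j(X_k,\QQ_p)\to H^j(Y_{\bullet,k},\QQ_p)\big).$$
\end{Def}

\begin{Lemma}\label{LemDescent}
We have $N(Y_\bullet)\subset\Ker\spe$ and $N(Y_\bullet)\otimes K\subset\Ker u_K$.
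\end{Lemma}
\begin{proof}
The first inclusion is cohomological descent for proper hypercovers \cite[Section 5]{Del}. For the second, we factor $u_K$ through de Rham cohomology (cf. \cite{Og75}). Let $\widehat{\mathrm{dR}}$ be the Hodge-completed derived de Rham complex. Its Hodge graded pieces are bounded above with coherent cohomology, so $\RG(X_W,\widehat{\mathrm{dR}}_{X_W/W})$ is derived $p$-complete. The unit $\ZZ\to\widehat{\mathrm{dR}}$ thus gives maps
$$\RG(X_k,\ZZ_p)\to\RG(X_K,\widehat{\mathrm{dR}}_{X_K/K})\to\RG(X_K,\cO),$$
functorial in $X$, whose composite induces $u_K$.

For every scheme of finite type over a field of characteristic zero, $\widehat{\mathrm{dR}}$ computes Hartshorne's algebraic de Rham cohomology, which over $\mathbb C$ is singular cohomology \cite{Bha}. So the middle term satisfies descent for $Y_{\bullet,K}\to X_K$. A class that dies on $Y_{\bullet,k}$ therefore dies in the middle term.
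\end{proof}

\begin{Lemma}\label{LemPrim}
We have $\Ker u_K\subset(\Ker\spe)\otimes K$.
\end{Lemma}
\begin{proof}
Let $C$ be a completed algebraic closure of $K$. By the primitive comparison theorem for proper rigid spaces \cite[Theorem 3.17]{Sch} and induction on $m$, the map
$$H^j(X_C,\ZZ/p^m)\otimes\cO_C\to H^j(X_C^{\rm an},\cO^+/p^m)$$
is an almost isomorphism. In particular, $p$ kills its kernel.

Let $\xi\in\Ker u_K$. After scaling, $\xi\in H^j(X_k,\ZZ_p)\otimes W$ and $u(\xi)=0$. The map of sheaves $\ZZ/p^m\to\cO^+/p^m$ factors through the inverse image of the structure sheaf of $X\otimes W_m$. Hence $\spe(\xi)$ dies in $H^j(X_C^{\rm an},\cO^+/p^m)$. It follows that $p\spe(\xi)$ is divisible by every $p^m$ in $H^j(X_C,\ZZ_p)\otimes\cO_C$, so it is zero.
\end{proof}

\begin{Lemma}\label{LemSemistable}
There is a generic hypercover with $N(Y_\bullet)=\Ker\spe$.
\end{Lemma}
\begin{proof}
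Let $Y$ be projective and strictly semistable over $\cO_L$, with $L/\QQ_p$ finite, and let $V=H^b(Y\otimes_{\cO_L}\overline L,\QQ_p)$. We use two known results. First, $V$ is semistable, and the filtration on $D_{\rm st}(V)_L$ is the Hodge filtration \cite{Tsu}. Second, specialization identifies $H^b(Y\otimes_{\cO_L}k,\QQ_p)$ with the inertia invariants $V_0$ of $V$. This is the slope zero part of the $p$-adic local invariant cycle theorem of Wu \cite{Wu}.

The Hodge filtration has nonnegative jumps, so the Frobenius slopes of $D_{\rm st}(V)$ are nonnegative. Monodromy kills the slope zero part, and weak admissibility forces the filtration on this part to jump only at zero. This part thus comes from an unramified subrepresentation. Hence all slopes of $V/V_0$ are positive, and $V/V_0$ has no nonzero unramified subquotient over any finite extension of $L$.

Now view $Y$ as a $\ZZ_p$-scheme. The cohomology of its geometric generic fiber is the induced representation $\operatorname{Ind}V$, and $\spe$ is injective with image the inertia invariants. Inertia acts on $\operatorname{Ind}V_0$ through a finite group. Therefore
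\begin{itemize}
\item[$(*)$] $\spe$ is injective, and its cokernel has no nonzero unramified subquotient.
\end{itemize}

By \cite[Theorem 8.2]{dJ}, every integral flat projective $\ZZ$-scheme has a projective alteration that becomes, over $\ZZ_p$, a disjoint union of schemes like $Y$. The usual inductive construction \cite[Section 6.2]{Del} then gives a generic hypercover all of whose terms satisfy $(*)$ in every degree.

Consider the cone of $\RG(Y_{\bullet,k},\QQ_p)\to\RG(Y_{\bullet,\overline\QQ_p},\QQ_p)$. By $(*)$ and the simplicial spectral sequence, its cohomology has no nonzero unramified subquotient. The kernel of specialization on $H^j(Y_{\bullet,k},\QQ_p)$ is an unramified quotient of that cohomology, so it is zero. Thus $\Ker\spe\subset N(Y_\bullet)$, and Lemma \ref{LemDescent} gives equality.
\end{proof}

For a closed subscheme $Z\subset X$, let $X'$ be the \emph{double} of $X$ along $Z$, that is, the finite $X$-scheme defined by $\cO_X\times_{\cO_Z}\cO_X$. The projection $X'\to X$ and one of its two sections give a decomposition
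\begin{equation}\label{EqDouble}
H^j(X')=H^j(X)\oplus H^j(X,Z).
\end{equation}
It holds for coherent cohomology and for the \'etale cohomology of both fibers, compatibly with $u$ and $\spe$.

\begin{Prop}\label{PropKernels}
We have $\Ker u_K=(\Ker\spe)\otimes K$. The same holds for the relative cohomology of a pair $(X,Z)$.
\end{Prop}
\begin{proof}
The first claim follows from Lemmas \ref{LemDescent}, \ref{LemPrim} and \ref{LemSemistable}. For the second, apply the first to $X'$ and use (\ref{EqDouble}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCrit}]
Let $M=H^i_I(R)$. Apply Proposition \ref{PropKernels} to the pairs $(X_t,Z_t)$ of Section \ref{SecEt}, whose specialization maps do not depend on $t$. Proposition \ref{PropDual} then gives
$$\Hom_W(\Phi(M_h\otimes W),K/W)\cong\Ker\big(H^j_c(U_k,\ZZ_p)\to H^j_c(U_{\overline\QQ_p},\QQ_p)\big)\otimes W.$$
If $M=0$, all these kernels vanish. If $M\neq0$, then $M[p]\neq0$ for some $p$. By (\ref{EqConn}) and Lemma \ref{LemDetect}, $\Phi(M[p]_h)\neq0$ for some $h$. Since $\Phi$ is exact, the corresponding kernel is nonzero.
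\end{proof}

\begin{Ex}\label{ExLines}
Let $R=\ZZ[x,y,z]$ and $I=(x,y)\cap(x-p,z)$. Over every field, $I$ defines two lines and the third local cohomology vanishes. Take $h=1$. The lines are disjoint over $\overline\QQ_p$ and meet over $k$, so $H^1_c(U_k,\ZZ_p)=\ZZ_p$ and $H^1_c(U_{\overline\QQ_p},\QQ_p)=0$. Hence $H^3_I(R)\neq0$. This agrees with the Mayer--Vietoris sequence, which gives $H^3_I(R)\cong H^4_{(p,x,y,z)}(R)$.
\end{Ex}

\section{Betti numbers}\label{SecBetti}

\subsection{Diagrams of projective schemes}
The cohomology of an $\FF_p$-scheme will always be taken over $k$. Since $H^*_c(\mathbb A^1,\ZZ/p^m)=0$, projective spaces and projective cones have the $\ZZ/p^m$-cohomology of a point.

\begin{Lemma}\label{LemReal}
Let $\Pi$ be a finite poset, and let $(Y_s)_{s\in\Pi}$ be a diagram of projective $\FF_p$-schemes with maps $g_{ts}:Y_t\to Y_s$ for $t\geq s$. One can compute a projective $\FF_p$-scheme $|Y|$ such that
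$$\RG(|Y|,\ZZ_p)\cong\holim_s\RG(Y_s,\ZZ_p).$$
This is compatible with closed subdiagrams. Compatible maps $Y_s\to X$ give a morphism $|Y|\to X$ that induces the natural map on cohomology.
\end{Lemma}
\begin{proof}
Embed $Y_s$ in the space $\PP(V_s)$ of lines in a vector space $V_s$. The support of a point $[(w_s)]\in\PP(\bigoplus V_s)$ is $\{s:w_s\neq0\}$. Let $|Y|$ consist of the points whose support is a chain, with $[w_s]\in Y_s$ and $g_{ts}[w_t]=[w_s]$ for all $t\geq s$ in the support. This is a finite union of images of projective bundles, one for each chain. So it is closed and computable. We give it the reduced structure.

Let $|Y|_s$ be the closed subset of points supported in $\{t:t\geq s\}$. For $w\in|Y|$, the set of $s$ with $w\in|Y|_s$ is closed downwards and has a largest element. A computation on stalks therefore gives
$$\RG(|Y|,\ZZ/p^m)=\holim_s\RG(|Y|_s,\ZZ/p^m).$$

The maps $w\mapsto g_{ts}[w_t]$, defined where $w_t\neq0$, glue to a morphism $|Y|_s\to Y_s$ that is natural in $s$. Its fiber over $y$ is a projective cone with vertex $y$. By proper base change, it induces an isomorphism on cohomology. This proves the formula. The same gluing defines $|Y|\to X$, and the whole construction restricts to closed subdiagrams.
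\end{proof}

\begin{Lemma}\label{LemRanks}
With an oracle for {\rm(B)}, one can compute:
\begin{itemize}
\item[(a)] the number of cyclic summands in the torsion of $H^j(X,\ZZ_p)$, for a projective $\FF_p$-scheme $X$;
\item[(b)] the dimension of the kernel of $H^j(X,\QQ_p)\to H^j(Y_\bullet,\QQ_p)$, for a simplicial projective $X$-scheme $Y_\bullet$, from its truncation in degrees at most $j$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) If $e_a$ is this number in degree $a$ and $b_a$ is the Betti number, then $e_0=0$ and $\dim H^a(X,\FF_p)=b_a+e_a+e_{a+1}$.

(b) First consider a morphism $g:Y\to X$ of projective schemes. Lemma \ref{LemReal}, applied to $\Spec\FF_p\leftarrow Y\to X$, gives a projective scheme whose reduced cohomology is the relative cohomology of $g$. So we know the dimensions of all terms in the long exact sequence of $g$. They determine the ranks of all its maps.

For $Y_\bullet$, let $\Pi$ be the poset of nonempty subsets $S\subset\{0,\ldots,j\}$, and put $Y_S=Y_{\#S-1}$, with the face maps. The homotopy limit of $\RG(Y_S,\ZZ_p)$ is the $j$-th partial totalization of $\RG(Y_\bullet,\ZZ_p)$ \cite[Lemma 1.2.4.17]{Lur}. The full totalization maps to it injectively on $H^j$. Thus the required kernel is that of $H^j(X,\QQ_p)\to H^j(|Y|,\QQ_p)$.
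\end{proof}

\subsection{The two reductions}

\begin{Prop}\label{PropBV}
Problem {\rm(V)} is solvable with an oracle for {\rm(B)}.
\end{Prop}
\begin{proof}
Let $M=H^i_I(R)$ and $j=n+1-i$. By \cite{Wal}, we may assume that $M\otimes\QQ=0$. By Lemma \ref{LemKoszul}, it suffices to give a procedure that halts exactly when $M\neq0$, since we can run the two in parallel.

Enumerate the triples consisting of a prime $p$, an element $h\in R\setminus pR$, and a generic hypercover of $X'$ truncated in degrees at most $j$. Here $X'$ is the double of the pair $(X,Z)$ of Section \ref{SecEt}. The conditions on the truncation are decidable by elimination, and its coskeleton is a generic hypercover $Y_\bullet$. Halt if one of the following holds:
\begin{itemize}
\item[(i)] the torsion of $H^j(X'_k,\ZZ_p)$ has more cyclic summands than the torsion of $H^j(X_k,\ZZ_p)$;
\item[(ii)] $\dim N(Y_\bullet)>\dim\Ker\big(H^j(X_k,\QQ_p)\to H^j(Y_{\bullet,k},\QQ_p)\big)$.
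\end{itemize}
Both conditions can be tested by Lemma \ref{LemRanks}.

By (\ref{EqDouble}), condition (i) says that $H^j(X_k,Z_k;\ZZ_p)$ has torsion. Condition (ii) says that $N(Y_\bullet)$ is not contained in the summand $H^j(X_k,\QQ_p)$. The kernel of $\spe$ for $X'$ respects (\ref{EqDouble}). It contains every $N(Y_\bullet)$ by Lemma \ref{LemDescent}, and it equals one of them by Lemma \ref{LemSemistable}. So (ii) holds for some $Y_\bullet$ if and only if $\spe$ is not injective on $H^j(X_k,Z_k;\QQ_p)$. By Theorem \ref{ThmCrit}, the procedure halts exactly when $M\neq0$.
\end{proof}

\begin{Lemma}\label{LemZero}
With an oracle for {\rm(V)}, one can decide whether $H^j(T,\ZZ_p)=0$, for a projective $\FF_p$-scheme $T$ and $j\geq1$.
\end{Lemma}
\begin{proof}
Replace $T$ by $T\times\PP^{j+1}$, which has the same cohomology, and embed it in some $\PP^{n-1}_{\FF_p}$. Let $I\subset R$ be the preimage of its homogeneous ideal, so that $p\in I$. Let $M=H^{n-j}_I(R)$.

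At every closed point of the affine cone other than the vertex, $R/I$ has depth at least $j+2$. For a regular local ring $S$ of characteristic $p$, we have $H^a_J(S)=0$ whenever $a>\dim S-\operatorname{depth}S/J$ \cite[III.4]{PS}. Hence $H^{n-j-1}_I(R/pR)$ is supported at the vertex, and so is $M[p]$. By Lemma \ref{LemDetect}(a), $M=0$ if and only if $\Phi(M)=0$.

Apply Proposition \ref{PropDual} with $h=1$, with $X$ the projective cone over $T$, and with $Z=T$. Every $\cG_t$ is killed by a power of $p$. So the dual of $\Phi(M\otimes W)$ is $H^{j+1}(X,T;\ZZ_p)\otimes W\cong H^j(T,\ZZ_p)\otimes W$. Thus $H^j(T,\ZZ_p)=0$ if and only if $M=0$.
\end{proof}

\begin{Prop}\label{PropVB}
Problem {\rm(B)} is solvable with an oracle for {\rm(V)}.
\end{Prop}
\begin{proof}
We use a cellular filtration in the style of Beilinson and Nori \cite{Nor}. Compute closed subsets $X=X^{(d)}\supset\cdots\supset X^{(-1)}=\emptyset$ such that each $U_a=X^{(a)}\setminus X^{(a-1)}$ is smooth and affine of pure dimension $a$, or empty. Local cohomology along a closed embedding of $U_a$ in an affine space over $\FF_p$ is concentrated in one degree, the codimension. So Proposition \ref{PropPhi} gives $H^b_c(U_a,\FF_p)=0$ for $b\neq a$.

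Hence $C^a=H^a_c(U_a,\ZZ_p)$ is free of computable rank $c_a$, and the complex $C^\bullet$ computes $H^*(X,\ZZ_p)$. Let $z_a$ be the rank of $L=\Ker(C^a\to C^{a+1})$. The $a$-th Betti number is $z_a+z_{a-1}-c_{a-1}$, so it suffices to decide, for each $r\geq1$, whether $z_a\geq r$.

The pair $(X,X^{(a-1)})$ has no cohomology below degree $a$, and its cohomology in degree $a$ is the free module $L$. After taking its product with $(\PP^1,\{0,\infty\})$ if necessary, we may assume that this degree is odd. Let $(Y,Y')$ be the $r$-th power of the pair. By the K\"unneth formula, it has no cohomology below degree $ar$, and $H^{ar}(Y,Y';\ZZ_p)=L^{\otimes r}$. Since $a$ is odd, the invariants of the adjacent transpositions $\tau_1,\ldots,\tau_{r-1}$ are the antisymmetric tensors. They are nonzero if and only if $z_a\geq r$.

Consider the diagram
$$Y\longleftarrow\coprod_{b=1}^{r-1}(Y\sqcup Y)\longrightarrow\coprod_{b=1}^{r-1}Y,$$
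whose maps on the $b$-th summand are $(\mathrm{id},\tau_b)$ and $(\mathrm{id},\mathrm{id})$. Apply Lemma \ref{LemReal} to it and to the subdiagram given by $Y'$. We obtain a projective pair $(T,T')$ such that $H^{ar}(T,T';\ZZ_p)$ is the module of invariants above. Applying Lemma \ref{LemReal} to $\Spec\FF_p\leftarrow T'\to T$ realizes this module as $H^{ar}$ of a projective scheme. Lemma \ref{LemZero} decides whether it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmEquiv}]
Combine Propositions \ref{PropBV} and \ref{PropVB}.
\end{proof}

\section{The Tate conjecture}\label{SecTate}

As in the work of Poonen, Testa and van Luijk \cite{PTvL}, the conjecture serves only to guarantee that a search for algebraic cycles ends.

Let $Y$ be smooth and projective over $\FF_p$. Then $H^b(Y,\QQ_p)\otimes K$ is, functorially, the slope zero part of $H^b_{\rm crys}(Y)\otimes K$ \cite[II.5]{Ill}. By \cite{KM}, the characteristic polynomial of Frobenius on $H^b_{\rm crys}(Y)$ is given by the weight $b$ factor of the zeta function, and the K\"unneth projectors are rational polynomials in Frobenius. These data are computable, because the zeta function is \cite[Proposition 8.1]{PTvL}. Intersection numbers are also computable, as Euler characteristics of derived tensor products of structure sheaves.

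\begin{Prop}\label{PropTate}
There is a procedure for {\rm(B)} whose answers are always correct, and which halts on every input if the Tate conjecture holds.
\end{Prop}
\begin{proof}
By \cite{dJ}, a search finds a proper hypercover $Y_\bullet\to X$ with projective terms that are smooth in degrees at most $j+1$. In the descent spectral sequence
$$E_1^{a,b}=H^b(Y_a,\QQ_p)\Rightarrow H^{a+b}(X,\QQ_p),$$
the term $E_1^{a,b}$ has weight $b$ for $a\leq j+1$. So $E_2=E_\infty$ in total degree $j$, and it suffices to compute the ranks of the maps $d_1:E_1^{a,b}\to E_1^{a+1,b}$ for $a\leq j$. Such a map is induced by a self-correspondence $\gamma$ of degree zero of $T=Y_a\sqcup Y_{a+1}$.

For each product of two components of $T$ and each $r$, search for cycles of codimension $r$ and cycles of dimension $r$ whose intersection matrix has rank equal to the order of the pole of the zeta function at $p^{-r}$. The Tate conjecture implies that the search ends. The rest of the proof uses only that it has ended.

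The cycles found span the corresponding generalized eigenspaces of Frobenius in rational crystalline cohomology, and these eigenspaces are Poincar\'e dual. Hence numerical and homological equivalence agree on these products, and our cycles span all numerical classes over $\QQ$. Let $\mathcal A$ be the $\QQ$-algebra of degree zero self-correspondences of $T$ modulo numerical equivalence. It therefore acts on $H^*_{\rm crys}(T)$. We have a basis of $\mathcal A$, and intersection numbers on $T^3$ give its multiplication table.

By Jannsen's theorem \cite{Jan}, $\mathcal A$ is semisimple. So linear algebra produces $\delta\in\mathcal A$ with $\gamma\delta\gamma=\gamma$. The idempotent $\gamma\delta$ has the same image as $\gamma$. Using the K\"unneth projectors and the Lefschetz trace formula, we compute the traces of the powers of Frobenius on $\gamma\delta H^b_{\rm crys}(T)$, and hence its characteristic polynomial there. The rank of $d_1$ is the number of roots of this polynomial that are $p$-adic units, which is read from the Newton polygon.
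\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmAlg}]
Run the algorithm of Proposition \ref{PropBV}, replacing each call to the oracle by the procedure of Proposition \ref{PropTate}, and interleave all the computations. Every answer obtained is correct. The test of \cite{Wal} and the procedure of Lemma \ref{LemKoszul} make no calls to the oracle, so an answer is reached if $H^i_I(R)\otimes\QQ\neq0$ or $H^i_I(R)=0$. Under the Tate conjecture every call returns, so an answer is always reached. Since $H^i_I(R)=0$ for $i>\ell$, finitely many instances of (V) determine the cohomological dimension of $I$.
\end{proof}

\begin{thebibliography}{BBLSZ}

\bibitem[ABL]{ABL} J. \`Alvarez Montaner, M. Blickle and G. Lyubeznik, \emph{Generators of $D$-modules in positive characteristic}, Math. Res. Lett. 12 (2005).

\bibitem[Bat]{Bat} M. Batavia, \emph{Vanishing of local cohomology in unramified mixed characteristic}, arXiv:2602.22191.

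\bibitem[BER]{BER} P. Berthelot, H. Esnault and K. R\"ulling, \emph{Rational points over finite fields for regular models of algebraic varieties of Hodge type $\geq1$}, Ann. of Math. 176 (2012).

\bibitem[Bha]{Bha} B. Bhatt, \emph{Completions and derived de Rham cohomology}, arXiv:1207.6193.

\bibitem[BBLSZ]{BBLSZ} B. Bhatt, M. Blickle, G. Lyubeznik, A. K. Singh and W. Zhang, \emph{Local cohomology modules of a smooth $\ZZ$-algebra have finitely many associated primes}, Invent. Math. 197 (2014).

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem[Del]{Del} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[EK]{EK} M. Emerton and M. Kisin, \emph{The Riemann--Hilbert correspondence for unit $F$-crystals}, Ast\'erisque 293 (2004).

\bibitem[HS]{HS} R. Hartshorne and R. Speiser, \emph{Local cohomological dimension in characteristic $p$}, Ann. of Math. 105 (1977).

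\bibitem[Ill]{Ill} L. Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ec. Norm. Sup. 12 (1979).

\bibitem[Jan]{Jan} U. Jannsen, \emph{Motives, numerical equivalence, and semi-simplicity}, Invent. Math. 107 (1992).

\bibitem[KM]{KM} N. Katz and W. Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. 23 (1974).

\bibitem[Lur]{Lur} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Lyu97]{Lyu97} G. Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. 491 (1997).

\bibitem[Lyu00]{Lyu00} G. Lyubeznik, \emph{Finiteness properties of local cohomology modules for regular local rings of mixed characteristic: the unramified case}, Comm. Algebra 28 (2000).

\bibitem[Ma]{Ma} L. Ma, \emph{Local cohomological dimension and depth in mixed characteristic}, arXiv:2608.08092.

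\bibitem[MO]{MO} D. Madore and F. Orgogozo, \emph{Calculabilit\'e de la cohomologie \'etale modulo $\ell$}, Algebra Number Theory 9 (2015).

\bibitem[Nor]{Nor} M. Nori, \emph{Constructible sheaves}, in Algebra, Arithmetic and Geometry (Mumbai, 2000), Tata Inst. Fund. Res., 2002.

\bibitem[NB]{NB} L. N\'u\~nez-Betancourt, \emph{Local cohomology modules of polynomial or power series rings over rings of small dimension}, Illinois J. Math. 57 (2013).

\bibitem[Og73]{Og73} A. Ogus, \emph{Local cohomological dimension of algebraic varieties}, Ann. of Math. 98 (1973).

\bibitem[Og75]{Og75} A. Ogus, \emph{Cohomology of the infinitesimal site}, Ann. Sci. \'Ec. Norm. Sup. 8 (1975).

\bibitem[PS]{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973).

\bibitem[PTvL]{PTvL} B. Poonen, D. Testa and R. van Luijk, \emph{Computing N\'eron--Severi groups and cycle class groups}, Compos. Math. 151 (2015).

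\bibitem[Sch]{Sch} P. Scholze, \emph{Perfectoid spaces: a survey}, in Current Developments in Mathematics 2012, Int. Press, 2013.

\bibitem[Sun]{Sun} Y. Sun, \emph{The Tate conjecture in positive characteristic}, arXiv:2611.28178.

\bibitem[Tat]{Tat} J. Tate, \emph{Conjectures on algebraic cycles in $\ell$-adic cohomology}, in Motives, Proc. Sympos. Pure Math. 55, Part 1, 1994.

\bibitem[Tsu]{Tsu} T. Tsuji, \emph{$p$-adic \'etale cohomology and crystalline cohomology in the semi-stable reduction case}, Invent. Math. 137 (1999).

\bibitem[Wal]{Wal} U. Walther, \emph{Algorithmic computation of local cohomology modules and the local cohomological dimension of algebraic varieties}, J. Pure Appl. Algebra 139 (1999).

\bibitem[Wu]{Wu} Y.-T. Wu, \emph{On the $p$-adic local invariant cycle theorem}, Math. Z. 285 (2017).

\end{thebibliography}

\end{document}
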